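\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Groups definable by word equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated group is definable by word equations with regular constraints if and only if it is virtually abelian, and that no infinite field is so definable.
\end{abstract}

\section{Introduction}

Makanin proved that solvability of equations is decidable in free monoids \cite{Mak77} and in free groups \cite{Mak82}. Schulz \cite{Sch} extended the first result to equations whose unknowns are constrained to lie in regular languages. The modern route from monoids to groups, due to Diekert, Guti\'errez and Hagenah \cite{DGH}, needs one more ingredient, an involution $w\mapsto\overline w$ that reverses words. With it the free group is definable in a free monoid: the reduced words form a regular language, and $xy=z$ holds in the group exactly when $x=pq$, $y=\overline q r$ and $z=pr$ for some $p,q,r$.

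It is natural to ask whether a better coding of the free group would make the involution unnecessary and, more generally, which groups can be defined by word equations. The sets defined by word equations were studied by B\"uchi and Senger \cite{BuSe}, by Karhum\"aki, Mignosi and Plandowski \cite{KMP} and, with regular constraints, by Day, Ganesh, Grewal and Manea \cite{DGGM}. Their methods show that particular languages and relations are not definable, which excludes one coding at a time. To exclude all codings one has to exploit the group axioms. We have not seen the question stated in print, and we know of no earlier answer, even for the free group of rank two.

There are answers in two neighbouring settings. For structures presented by finite automata, the following is proved in \cite{OT} and \cite{KNRS}.

\begin{theorem}[Oliver--Thomas; Khoussainov--Nies--Rubin--Stephan]
A finitely generated group has an automatic presentation if and only if it is virtually abelian. No infinite integral domain has one.
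\end{theorem}

For structures defined inside a free group, Guirardel and Perin \cite{GP} have described the groups whose law is given by words, and the following is proved in \cite{BS}.

\begin{theorem}[Byron--Sklinos]
No infinite field is definable in a non-abelian free group.
\end{theorem}

Neither theorem applies to word equations. Concatenation is not an automatic relation, and the free group is of course definable in itself.

We say that a group is \emph{definable by word equations} if its underlying set is a set of tuples of words over a finite alphabet, and the graph of its multiplication is defined by an existential formula built from word equations and regular constraints. Distinct tuples are distinct elements: we do not pass to quotients. Definable rings are defined in the same way. Our main result is:

\begin{thmIntro}\label{Main}
A finitely generated group is definable by word equations if and only if it is virtually abelian. In particular, no non-abelian free group is definable by word equations.
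\end{thmIntro}

We deduce it from a statement about arbitrary definable groups. A set of tuples of words is \emph{sparse} if the number of its elements of length at most $r$ is bounded by a polynomial in $r$.

\begin{thmIntro}\label{Sparse}
The underlying set of a group definable by word equations is sparse. Consequently, all finitely generated subgroups of such a group are virtually nilpotent.
\end{thmIntro}

For instance, there is no definable group law on $\{a,b\}^*$. The analogue of Theorem \ref{Sparse} fails for automatic presentations, as binary addition shows. We also obtain:

\begin{thmIntro}\label{Field}
No infinite ring without zero divisors, and in particular no infinite field, is definable by word equations.
\end{thmIntro}

The proofs use two tools. The first says that a fixed system with parameters, if solvable, has a solution whose length is linear in the length of the parameters (Theorem \ref{Linear}). Debruille \cite{Deb} has proved a bound of this kind in torsion-free hyperbolic groups. The second is a version of Merzlyakov's theorem on formal solutions \cite{Mer}. We apply it to products of independent generic copies of an element, a technique used for two copies in \cite{BS}.

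The idea of the proof of Theorem \ref{Sparse} is as follows. If a definable group is not sparse, then it contains a family of elements depending on a freely varying word. In a long product of such elements the varying words line up along boundedly many strands, and each strand yields a free subsemigroup of the group. These subsemigroups commute with one another. Since words cannot be reversed, such a subsemigroup and its inverse have to occupy different strands. Repeating the construction therefore doubles the number of strands, and this cannot go on.

Section \ref{Words} fixes terminology and recalls three standard facts. The linear bound is proved in Section \ref{Short}, and formal solutions are treated in Section \ref{Patterns}. Section \ref{Frames} contains the core of the argument, namely the construction of commuting free subsemigroups. The three theorems are proved in Section \ref{MainProof}.

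\section{Some combinatorics on words}\label{Words}

We fix a non-empty finite alphabet $A$. The length $|\bar w|$ of a tuple of words is the sum of the lengths of its components.

\begin{definition}
Let $\mu:A^*\to M$ be a morphism onto a finite monoid. A \emph{system} consists of finitely many equations $U=V$, where $U$ and $V$ are words in letters of $A$ and variables, together with one constraint $\mu(x)=m_x$ for each variable $x$. A subset of $(A^*)^k$ is \emph{definable} if, for some $\mu$, it is a finite union of projections of solution sets of systems.
\end{definition}

These are exactly the sets defined by existential formulas in word equations and regular predicates. Indeed, finitely many regular languages are recognized by a single morphism, and two words differ exactly when one is a proper prefix of the other or a common prefix is followed by different letters. Intersections, projections and fixing the value of a coordinate do not require a change of $\mu$. In each argument below one morphism $\mu$ is fixed. By adding equations $x=x$, we assume that every variable of a system occurs in an equation.

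The first fact goes back to Levi and Lentin; see \cite[Chapter 9]{Lot}.

\begin{fact}\label{Levi}
Let $h$ be a solution, over an alphabet containing $A$, of a set of equations in $n$ variables. Then $h=\theta h_0$, where $h_0$ is a solution over $A\sqcup\mathcal X$ for a set $\mathcal X$ of at most $n$ new letters, and $\theta$ is a morphism fixing $A$. The solution $h_0$ can be chosen to depend only on the lengths $|h(x)|$.
\end{fact}

To obtain $h_0$ one repeatedly erases variables of length zero, cancels equal first symbols, and substitutes $x\mapsto sx$ when the two sides of an equation begin with a variable $x$ and with a symbol $s$ whose value is no longer than that of $x$. Note that if $h$ satisfies the constraints, then so does $\theta'h_0$ for every $\theta'$ with $\mu\theta'=\mu\theta$.

\begin{fact}[\cite{SYZS}]\label{Regular}
A regular language is either sparse or contains a set $u\{v,v'\}^*w$, where $v\neq v'$ and $|v|=|v'|$.
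\end{fact}

For $m,m'\in M$ we write $m\leq_{\mathcal J}m'$ if $m\in Mm'M$. The associated equivalence relation is Green's relation $\mathcal J$. The last fact is part of the basic theory of finite monoids; see \cite[Chapter 3]{Pin}.

\begin{fact}\label{Green}
Let $f,f'\in M$ be idempotents and let $m\in fMf'$. If $f$, $f'$ and $m$ are $\mathcal J$-equivalent, then there is $m'\in f'Mf$ with $mm'=f$ and $m'm=f'$.
\end{fact}

\section{Short solutions}\label{Short}

In this section we prove:

\begin{theorem}\label{Linear}
Let $R(\bar x,\bar y)$ be a definable relation. There is a constant $C$ with the following property. If $R(\bar a,\bar y)$ has a solution, then it has a solution $\bar b$ with $|\bar b|\leq C(|\bar a|+1)$.
\end{theorem}

We may assume that $R$ is given by a single system, with equations $U_i=V_i$, by adding the projected variables to $\bar y$. We replace each constant by a variable whose value is prescribed. The variables with prescribed values, including $\bar x$, are called \emph{parameters}. Let $\ell$ be one plus their total length.

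Choose a solution $h$ for which the total length $N$ of the words $w_i=h(U_i)=h(V_i)$ is minimal. We have to show that $N/\ell$ is bounded. Throughout this section, bounded means bounded in terms of the system and of $M$.

A \emph{point} of $w_i$ is one of its two ends or a boundary between consecutive letters. Each occurrence of a variable in $U_i$ or $V_i$ covers an interval of $w_i$, which we also call an occurrence. The ends of these intervals are the \emph{special} points. Let $\nu$ be twice the number of occurrences, so that there are at most $\nu$ special points.

\subsection{Periodic factors}

The next lemma adapts the usual bound on the exponent of periodicity \cite{Mak77,KP} to long parameters.

\begin{lemma}\label{Period}
There is a bounded $K\geq 2$ such that every factor of a word $w_i$ with period $p$ has length at most $K(\ell+p)$.
\end{lemma}

\begin{proof}
Suppose that some factor is longer. We may assume that it is a factor of a power of a primitive word $P$ of length $p$. A \emph{run} in a word is a maximal interval of length at least $2p$ that reads a factor of a power of $P$. Distinct runs overlap in fewer than $p$ letters, so a point belongs to at most two runs.

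The special points cut the runs that contain them into $r\leq4\nu$ intervals, which we call \emph{parts}. Let $\lambda_1,\dots,\lambda_r$ be their lengths. Let $\lambda_0$ be the length of a longest run, so that $\lambda_0>K(\ell+p)$. By Dirichlet's theorem there are integers $1\leq q\leq Q:=(2r+2)^{r+1}$ and $n_0,\dots,n_r\geq0$ with
\[
|q\lambda_j/\lambda_0-n_j|\leq 1/(2r+2)\qquad(0\leq j\leq r).
\]
Every linear relation among the $\lambda_j$ with coefficients in $\{0,\pm1\}$ then holds among the $n_j$. So we can define $n(L)=\sum_{j\in J}n_j$ if $L=\sum_{j\in J}\lambda_j$ for some $J$, and $n(L)=0$ if there is no such $J$. We have $n(\lambda_0)=q\geq1$ and $n(L)\leq(r+1)Q$. Moreover, $n(L)\geq1$ implies $L\geq\lambda_0/2Q$.

Choose $\omega\geq1$ such that $m^\omega$ is idempotent for all $m\in M$. From the middle of each part, and of each run that contains no special point, delete $\omega p\,n(L)$ consecutive letters, where $L$ is the length of the part or run. If $K$ is large enough, each interval affected is longer than $\ell$, and has at least $(\omega+1)p$ letters left on either side of the deleted stretch. The deleted stretches are therefore disjoint, and they avoid the special points and the parameters.

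Consider an occurrence of a variable $x$. A run of the word $h(x)$, of length $L$, appears in this occurrence either as a union of parts or as an entire run without special points. In both cases it loses $\omega p\,n(L)$ letters, and nothing outside these runs is deleted. The result of deleting whole periods from the interior of a run does not depend on where they are deleted. Hence all occurrences of $x$ are changed into the same word.

Each deleted stretch is a power of $P'^{\,\omega}$ for a conjugate $P'$ of $P$, and it is preceded by $P'^{\,\omega}$ within the same part or run. So values under $\mu$ are unchanged. We have obtained a shorter solution, a contradiction.
\end{proof}

\subsection{Changing the scale}

We now describe $h$ at each scale by a system of bounded size. Descriptions of a solution by factorizations around the special points are familiar from \cite{PR}.

\begin{proof}[Proof of Theorem \ref{Linear}]
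Let $K\ell\leq s\leq N$ be an integer. A variable $x$ is \emph{long} if $|h(x)|>2s$, and \emph{short} otherwise; parameters are short. An occurrence of a long variable consists of a \emph{head} of length $s$, a \emph{core}, and a \emph{tail} of length $s$.

The translations between cores of occurrences of the same variable generate an equivalence relation on points. Call a point \emph{marked} if it is equivalent to a special point or to an end of a core. The marked points form at most $2\nu$ classes.

Distinct equivalent points are centres of equal factors of length $2s$. If they lie in the same word $w_i$ at distance $p\leq s$, then $w_i$ has a factor of length $2s+p$ with period $p$. By Lemma \ref{Period}, $2s+p\leq s+Kp$, so $p\geq s/K$. Hence an interval of length $L$ contains at most $2\nu(KL/s+1)$ marked points.

The marked points cut the words $w_i$ into \emph{phrases}. There are at most $K_1N/s$ phrases, with $K_1$ bounded. The translations between cores carry phrases onto phrases. Give each phrase a name, so that two phrases have the same name exactly when they are related by a sequence of these translations. Every occurrence of a variable now spells a word in the names, and all cores of a given variable spell the same word.

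Let $\Sigma_s$ be the following set of conditions on the names.
\begin{itemize}
\item For each long variable, all its heads are equal and all its tails are equal.
\item For each short variable, all its occurrences are equal. For a parameter, they are also equal to the prescribed value, which we treat as a single symbol.
\item Each name that appears above has the same value under $\mu$ as its phrase.
\end{itemize}
Heads, tails and short occurrences contain boundedly many phrases. So, up to renaming, there are boundedly many possibilities for $\Sigma_s$. The phrases themselves form a solution of $\Sigma_s$ in words of length at most $2s$.

Conversely, take any solution of $\Sigma_s$. To each name not appearing in $\Sigma_s$ assign a shortest word with the same value under $\mu$ as its phrase; this word has length less than $|M|$. All occurrences of a variable then receive the same word, with the correct value under $\mu$. The two sides $U_i$ and $V_i$ spell the same sequence of names. So we get a solution of the original system with the given parameters.

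Let $D$ be a bounded integer greater than $K_1(2+|M|)$, and put $s_j=\lceil K\rceil\ell D^j$. If $N/\ell$ is large enough, there are $i<j$ such that $s_j\leq N$ and $\Sigma_{s_i}$ coincides with $\Sigma_{s_j}$ up to renaming. Use the phrases at scale $s_i$ as a solution of $\Sigma_{s_j}$. The resulting solution of the original system has total length at most
\[
K_1(N/s_j)\,(2+|M|)\,s_i<N,
\]
which contradicts minimality.
\end{proof}

In particular, if a function $F$ has definable graph, then $|F(\bar x)|\leq C(|\bar x|+1)$ for some $C$.

\section{Patterns and formal solutions}\label{Patterns}

\subsection{Markers}

For an idempotent $e\in M$, let $S_e$ be the semigroup $\mu^{-1}(e)$. We call $e$ \emph{wide} if $S_e$ contains two distinct words of the same length.

\begin{definition}
A \emph{marker} is a new letter $Y$ together with a wide idempotent $\mu(Y)$, called its \emph{type}. A \emph{pattern} is a tuple of words in letters of $A$ and markers. An \emph{instance} of a pattern is obtained by substituting for each marker $Y$ a word of $S_{\mu(Y)}$. A \emph{padding} of a pattern is obtained by substituting for each marker $Y$ a word $aYb$ with $a,b\in S_{\mu(Y)}$.
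\end{definition}

We regard a pattern also as a function of the values of its markers. If a marker occurs in a pattern and all other markers are fixed, this function is injective: compare lengths, and then look at the first occurrence. Thus a pattern depends on a marker exactly when the marker occurs in it.

A \emph{formal solution} of a system is a solution in words over $A$ and markers, with $\mu$ extended to the markers by their types. Every instance of a formal solution is a solution.

\subsection{A Merzlyakov-type theorem}

The proof of the next proposition follows Merzlyakov's small cancellation method \cite{Mer}.

\begin{proposition}\label{Formal}
Let $R(\bar x,\bar y)$ be a definable relation and let $p$ be a pattern. Suppose that $R(\bar a,\bar y)$ has a solution for every instance $\bar a$ of $p$. Then one of the systems defining $R$ has a formal solution in which $\bar x$ is a padding of $p$.
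\end{proposition}

\begin{proof}
Let $\nu$ bound the number of special points in these systems, where we now count the ends of constants too. Fix $T>2\nu$ and let $N$ be a large multiple of $3T$.

For each marker $Y$ of $p$ choose distinct words $v,v'\in S_{\mu(Y)}$ of equal length, and let $u_Y$ be a random product of $N$ factors from $\{v,v'\}$. Given two distinct positions in the words $u_Y$, the probability that the same $\lceil\sqrt N\rceil$ letters follow both is at most $2^{-c\sqrt N}$ for some $c>0$. Indeed, at most one outcome of each random choice in the later stretch is compatible with the earlier choices. So we can fix the $u_Y$ in such a way that no word of length at least $\sqrt N$ occurs in them at two different positions.

Cut each $u_Y$ into $T$ \emph{test words}, each a product of $N/T$ of the random factors. Cut each test word into three thirds, each a product of $N/3T$ of these factors. In any word, two distinct occurrences of test words overlap in fewer than $\sqrt N$ letters. Hence their middle thirds are disjoint, and no point is interior to three such occurrences.

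Let $h$ be a solution of one of the systems, in which $\bar x$ is the instance $Y\mapsto u_Y$ of $p$. Since $T>2\nu$, each $u_Y$ contains a test word $y_Y$ none of whose occurrences in the words $h(U_i)$ has a special point in its interior. Each occurrence of $y_Y$ therefore lies within an occurrence of a variable on both sides of the equation.

In the values of all variables, replace the middle third of every occurrence of $y_Y$ by $Y$. The equations still hold. So do the constraints, because that third belongs to $S_{\mu(Y)}$.

It remains to identify the new value of $\bar x$. As $p$ is fixed and $N$ is large, an occurrence of $y_Y$ in $h(\bar x)$ shares at least $\sqrt N$ letters with a substituted copy of some $u_{Y'}$. So $Y'=Y$, and the occurrence is the expected one. Thus the new value of $\bar x$ is a padding of $p$.
\end{proof}

\subsection{Sets without patterns}

Arguments that separate sets containing a pattern from sets of low complexity originate in \cite{KMP}. We need the following form.

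\begin{proposition}\label{Dichotomy}
A definable set $D$ that is not sparse contains all instances of some pattern in which a marker occurs.
\end{proposition}

\begin{proof}
Suppose there is no such pattern. By Theorem \ref{Linear}, an element $\bar a\in D$ with $|\bar a|\leq r$ is the value $h(\bar x)$ of a solution $h$, of length $O(r)$, of one of finitely many systems. Write $h=\theta h_0$ as in Fact \ref{Levi}. The number of possibilities for $h_0$ is polynomial in $r$.

Let $X\in\mathcal X$ occur in $h_0(\bar x)$, and put $L=\mu^{-1}(\mu\theta(X))$. We claim that $L$ is sparse. Otherwise $L\supseteq u\{v,v'\}^*w$ as in Fact \ref{Regular}. Choose $j$ with $2^j>|M|$, and choose $\omega$ as in the proof of Lemma \ref{Period}. Two of the words $y^\omega$ with $y\in\{v,v'\}^j$ have the same value $e$ under $\mu$. This $e$ is a wide idempotent, and $uS_ew\subseteq L$. Replacing $\theta(X)$ by $uYw$, where $Y$ has type $e$, gives a pattern of the excluded kind.

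So there are polynomially many possibilities for each such $\theta(X)$, and hence for $\bar a$.
\end{proof}

\section{Frames}\label{Frames}

In this section $G\subseteq(A^*)^k$ is a definable group, and $n$ bounds the number of variables in the systems that define its multiplication. A \emph{$G$-pattern} is a pattern all of whose instances lie in $G$. For $G$-valued functions $p,q$ of the same arguments, we write $p\approx q$ if there are $g,g'\in G$ such that $p=gqg'$ identically. Products of elements of $G$ are always taken in $G$.

\begin{lemma}\label{Occurrences}
There is a constant $C_1$ with the following property. Let $p,q$ be $G$-patterns in a single marker $Y$, with $q\approx p$ or $q\approx p^{-1}$. If $Y$ occurs $t$ times in $p$, then it occurs at most $C_1t$ times in $q$.
\end{lemma}

\begin{proof}
The functions $(g,x,g')\mapsto gx^{\pm1}g'$ are definable. By Theorem \ref{Linear}, $|gx^{\pm1}g'|\leq C_1(|g|+|x|+|g'|+1)$. Now let the length of the value of $Y$ tend to infinity.
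\end{proof}

\begin{definition}
A \emph{frame} of rank $r\geq1$ consists of the following data for each $l\leq r$: a wide idempotent $f_l$, a word $c_l\in S_{f_l}$, a sign $\varepsilon_l$, and a map $\varphi_l:S_{f_l}\to G$. We write
\[
\Phi(t_1,\dots,t_r)=\varphi_1(t_1)^{\varepsilon_1}\cdots\varphi_r(t_r)^{\varepsilon_r},
\]
and we denote the frame by $\Phi$. The data must satisfy:
\begin{enumerate}
\item $\varphi_l(uc_lv)=\varphi_l(u)\varphi_l(v)$ for all $u,v\in S_{f_l}$;
\item the images of $\varphi_l$ and $\varphi_{l'}$ commute for $l\neq l'$;
\item $\Phi\approx p$ for some $G$-pattern $p$ in markers of types $f_1,\dots,f_r$, all of which occur in $p$.
\end{enumerate}
We call $l$ a \emph{coordinate} of the frame, and $f_l$ its \emph{type}.
\end{definition}

By (3), each $\varphi_l$ is injective. If $v\neq v'$ are words of equal length in $S_{f_l}$, then $vc_lv'\neq v'c_lv$. Hence
\begin{equation}\label{NonAb}
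\text{the subgroup $H_l$ generated by the image of $\varphi_l$ is not abelian.}
\end{equation}

\subsection{The construction of a frame}

The next proposition says that every pattern can be written in a frame of bounded rank, by concatenation alone.

\begin{proposition}\label{Straighten}
Let $x$ be a $G$-pattern in which a marker occurs. There are a padding $x'$ of $x$, a frame $\Phi$ of rank $r\leq2n$, and words $t_1,\dots,t_r$ over $A$ and the markers of $x$, such that $\mu(t_l)=f_l$ and
\[
x'\approx\Phi(t_1,\dots,t_r).
\]
\end{proposition}

\begin{proof}
Take a large number $m$ of copies $x_1,\dots,x_m$ of $x$ with disjoint sets of markers. The markers of $x_i$ have \emph{index} $i$. Apply Proposition \ref{Formal} to the relation
\[
z_{ii}=x_i,\qquad z_{ij}\cdot z_{j+1,j'}=z_{ij'}\qquad(1\leq i\leq j<j'\leq m).
\]
After padding the $x_i$, we obtain $G$-patterns $z_{ij}=x_i\cdots x_j$, together with a formal solution witnessing each of the displayed products. The markers occurring in $z_{ij}$ are exactly those with index in $[i,j]$, since these are the markers on which it depends.

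Put $z=z_{1m}$. If all markers but one are fixed, then $z\approx x_i$, where $i$ is the index of the remaining marker. By Lemma \ref{Occurrences}, there is a number $B$, independent of $m$, such that each index accounts for at most $B$ occurrences of markers in $z$. We view $z$ as a single word by putting a separator between its components.

To \emph{restrict} to a set of indices means to substitute fixed words for all markers with other indices, and to renumber the indices that remain. We will restrict several times. Since $m$ is arbitrary, we can keep as many indices as we like.

\medskip\noindent\textbf{Step 1: strands.}
By Ramsey's theorem, we can restrict so that the following holds. Each index accounts for the same number of occurrences, say $(i,1),(i,2),\dots$ from left to right, and the order of $(i,a)$ and $(j,b)$ depends only on $a$, $b$ and the sign of $j-i$.

For each $a$, the positions of the family $(i,a)_i$ are then monotone in $i$. Let $b\neq a$. If $(2,b)$ does not lie between $(1,a)$ and $(3,a)$, the two families occupy disjoint intervals. If it does, then they are interleaved: they have the same direction, and their union is arranged monotonically by index.

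It follows that the markers of $z$ are contained in at most $B$ disjoint factors, which we call \emph{strands}. Each strand contains markers of every index, and the indices are non-decreasing or non-increasing along it. We call the strand \emph{increasing} or \emph{decreasing} accordingly. Restricting to an interval of indices, we may assume that no strand contains a separator.

Colour a pair of indices $i<j$ by recording, for each strand, the value under $\mu$ of the factor between its first marker of index $i$ and its first marker of index $j$. This factor includes the left one of these two markers and excludes the right one. Restrict to a homogeneous set. Each strand $\sigma$ then has a single colour $f_\sigma$, and considering three indices shows that $f_\sigma$ is idempotent.

From now on $i$ denotes an index other than the first and the last. The \emph{$i$-th block} of a strand starts at its first marker of index $i$ and ends just before the next marker of a different index. Every block of $\sigma$ has value $f_\sigma$. For an interval $J$ of such indices, let $\sigma[J]$ be the factor of $\sigma$ formed by the blocks with index in $J$.

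\medskip\noindent\textbf{Step 2: classes of strands.}
Two strands \emph{agree at $i$} if they have the same direction and the same $i$-th block. There are an integer $L\geq1$ and an interval $I$ of at least $200nBL$ indices, not containing the first or the last index, such that:
\begin{quote}
two strands that agree at $L$ consecutive indices of $I$ agree throughout $I$.
\end{quote}
To see this, put $L_j=(200nB)^{B^2-j}$, and start with an interval of length $L_0$. If the current interval has length $L_j$ and the statement fails for $L=L_{j+1}$, pass to a subinterval of length $L_{j+1}$ that witnesses the failure. The number of pairs of strands agreeing throughout the interval increases each time, so the process stops.

Agreement throughout $I$ divides the strands into classes, which we number $1,\dots,r$. Let $f_l$ be the colour of class $l$. It is wide, because a block contains a marker.

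Let $J\subseteq I$ be an interval of $L+2$ indices. We claim that
\begin{equation}\label{Locate}
\text{the occurrences of the word $\sigma[J]$ in $z$ are the factors $\sigma'[J]$ with $\sigma'$ in the class of $\sigma$.}
\end{equation}
An occurrence contains no marker with the first or last index. So its markers lie in a single strand $\sigma'$, which has the same direction as $\sigma$. Its $L$ middle blocks are delimited by changes of index, so they are blocks of $\sigma'$. Hence $\sigma$ and $\sigma'$ agree throughout $I$, and the occurrence is $\sigma'[J]$.

\medskip\noindent\textbf{Step 3: making the classes independent.}
Divide $I$ into three nearly equal intervals $I_1<I_2<I_3$. Cut the product $x_1\cdots x_m$ at the two ends of $I_2$, so that $z=\alpha\gamma\beta$. Here $\gamma$ carries the indices in $I_2$, while $\alpha$ and $\beta$ carry the smaller and the larger indices respectively.

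The identity $z=\alpha\gamma\beta$ is witnessed by a formal solution $h$ of a system in at most $2n$ variables. Write $h=\theta h_0$ as in Fact \ref{Levi}. Call $X\in\mathcal X$ \emph{active} if $\theta(X)$ contains a marker and $X$ occurs in the value that $h_0$ gives to the output $z$.

An active letter $X$ also occurs in the value that $h_0$ gives to one of the three inputs. Otherwise, by varying $\theta(X)$ among the infinitely many words with the same value under $\mu$, we could change a product without changing its factors. So $\theta(X)$ is a factor of one of $\alpha,\gamma,\beta$, and contains no marker of the other two.

The occurrences of active letters give disjoint factors of $z$, which we call \emph{pieces}. The pieces contain all markers of $z$, and there are at most $2nB$ of them. Their ends touch at most $8nB$ blocks. So, for $j=1,2,3$, we can choose an interval $J_j$ of $L+2$ indices in the interior of $I_j$ such that each $\sigma[J_j]$ lies within a piece. Let $w_{l,j}$ be the word $\sigma[J_j]$ for $\sigma$ in class $l$.

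A piece containing $w_{l,2}$ has only indices in $I_2$, so it meets the markers of a single strand. It therefore contains no $w_{l',2}$ with $l'\neq l$. Since there are at most $2n$ active letters, $r\leq2n$.

For each active $X$, replace every occurrence of $w_{l,j}$ in $\theta(X)$ by a new marker $T_{l,j}$ of type $f_l$. By \eqref{Locate} these occurrences are disjoint. Then give fixed values to all old markers. This changes $\theta$ but not $\mu\theta$, so we get a new formal solution
\[
z'=\alpha'\gamma'\beta'.
\]
The markers $T_{l,1}$, $T_{l,2}$ and $T_{l,3}$ can occur among the inputs only in $\alpha'$, $\gamma'$ and $\beta'$ respectively. They do occur there, because $z'$ depends on them.

Let $c_l\in S_{f_l}$ be the word now formed by the blocks between $J_1$ and $J_2$ in class $l$. Let $d_l\in S_{f_l}$ be the word formed by those between $J_2$ and $J_3$. On $S_{f_l}$ define
\[
u\circ v=uc_lv,\quad u*v=ud_lv\quad\text{if class $l$ is increasing,}
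\]
\[
u\circ v=vc_lu,\quad u*v=vd_lu\quad\text{if class $l$ is decreasing.}
\]
Products formed with $\circ$ and $*$ need no brackets. We extend both operations to tuples, coordinate by coordinate. By \eqref{Locate}, the markers of $z'$ occur only within the factors $T_{l,1}\circ T_{l,2}*T_{l,3}$. Hence, for some function $F$,
\begin{equation}\label{Transport}
\alpha'(\bar u)\,\gamma'(\bar v)\,\beta'(\bar w)=F(\bar u\circ\bar v*\bar w)
\end{equation}
for all $\bar u,\bar v,\bar w\in\prod_lS_{f_l}$.

\medskip\noindent\textbf{Step 4: the frame.}
For $t\in S_{f_l}$, let $\bar u\circ_lt$ be obtained from $\bar u$ by replacing $u_l$ with $u_l\circ t$. Define $t\circ_l\bar v$ similarly. By \eqref{Transport}, $\alpha'(\bar u\circ_lt)\gamma'(\bar v)=\alpha'(\bar u)\gamma'(t\circ_l\bar v)$. Therefore
\[
\psi_l(t):=\alpha'(\bar u)^{-1}\alpha'(\bar u\circ_lt)=\gamma'(t\circ_l\bar v)\gamma'(\bar v)^{-1}
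\]
depends on neither $\bar u$ nor $\bar v$. From $\alpha'(\bar u\circ_lt)=\alpha'(\bar u)\psi_l(t)$ we get $\psi_l(t\circ t')=\psi_l(t)\psi_l(t')$. We also get that $\psi_l$ and $\psi_{l'}$ have commuting images for $l\neq l'$, as the two coordinates can be changed in either order.

Put $\varepsilon_l=1$ for an increasing class and $\varepsilon_l=-1$ for a decreasing one, and let $\varphi_l=\psi_l^{\varepsilon_l}$. Conditions (1) and (2) for a frame hold. So does (3), because for any fixed $\bar v$ we have
\[
\Phi(\bar t)\,\gamma'(\bar v)=\gamma'(\bar t\circ\bar v).
\]
By \eqref{Transport} again, $\gamma'(\bar t)\,\beta'(\bar v\circ\bar v*\bar v)=\gamma'(\bar t*\bar v\circ\bar v)\,\beta'(\bar v)$. Thus
\[
\gamma'(\bar t)\approx\Phi(\bar t*\bar v).
\]

Finally, choose an index $i\in J_2$. In $z$, let the markers of index $i$ vary and give all others their fixed values from Step 3. On the one hand, this function is $\approx$ the padded copy of $x$ that has index $i$. On the other hand, it is obtained from $z'$ by substituting $w_{l,j}$ for $T_{l,j}$, and the markers of index $i$ appear only in the words $w_{l,2}$. So it is $\approx\gamma'(w_{1,2},\dots,w_{r,2})$. The words $t_l=w_{l,2}*v_l$ are as required.
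\end{proof}

\subsection{Twin frames}

We now apply Proposition \ref{Straighten} to a frame and an inverted copy of itself. Let $\Phi$ be a frame, and let $H=H_1\cdots H_r$. Since the $H_l$ commute with one another, $H$ is a subgroup of $G$ in which each $H_l$ is normal. For each coordinate $l$ take two markers $Z_l^+$ and $Z_l^-$ of type $f_l$.

\begin{lemma}\label{Twin}
There are a frame $\Psi$ of rank at most $2n$, an element $g\in H$, and a pattern $\bar t$ whose components have the types of the coordinates of $\Psi$, such that
\begin{equation}\label{TwinEq}
\Phi(\bar Z^+)\;g\;\Phi(\bar Z^-)^{-1}\approx\Psi(\bar t\,).
\end{equation}
Each marker $Z_l^\pm$ occurs in $\bar t$.
\end{lemma}

\begin{proof}
By condition (3), the function $\Phi(\bar Z^+)\Phi(\bar Z^-)^{-1}$ is obtained by applying a definable function to two patterns. By Proposition \ref{Formal}, it is given by a $G$-pattern after padding. Apply Proposition \ref{Straighten} to this pattern. Altogether each $Z_l^\pm$ has been replaced by a word $aZ_l^\pm b$ with $a,b\in S_{f_l}$.

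Now substitute $c_lZ_l^\pm c_l$ for $Z_l^\pm$. We have $\varphi_l(ac_lZc_lb)=\varphi_l(a)\varphi_l(Z)\varphi_l(b)$. So the paddings contribute only fixed elements of $H$ on either side of each copy of $\Phi$, and \eqref{TwinEq} follows. The left side of \eqref{TwinEq} depends on every marker, so every marker occurs in $\bar t$.
\end{proof}

We call $\Psi$, together with \eqref{TwinEq}, a \emph{twin} of $\Phi$. A coordinate $j$ of $\Psi$ is a \emph{child} of the coordinate $l$ of $\Phi$ if $Z_l^+$ or $Z_l^-$ occurs in $t_j$. The type of a child of $l$ is $\leq_{\mathcal J}f_l$.

The next lemma is where the absence of an involution is used.

\begin{lemma}\label{Separate}
Let $Z,Z'$ be two distinct markers among the $Z_l^\pm$, each of which occurs exactly once in $\bar t$. Then they cannot both occur in a component $t_j$ whose type is $\mathcal J$-equivalent to both their types.
\end{lemma}

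\begin{proof}
Suppose they do. Let $Z$ and $Z'$ belong to the coordinates $l$ and $l'$, and put $f=f_l$, $f'=f_{l'}$ and $c=c_l$. Fix all other markers. Exchanging the names of $Z$ and $Z'$ if necessary, we may assume that $t_j$ contains a factor $ZdZ'$ with $d\in A^*$.

The right side of \eqref{TwinEq} then depends only on the word $ZdZ'$. The left side is a product of $\varphi_l(Z)^\eta$, $\varphi_{l'}(Z')^{\eta'}$ and fixed elements of $H$, in some order, where $\eta$ and $\eta'$ are signs. If $l=l'$, then $\eta'=-\eta$.

The element $m=f\mu(d)f'$ satisfies $\mu(t_j)\leq_{\mathcal J}m\leq_{\mathcal J}f$. So Fact \ref{Green} gives $m'\in f'Mf$ with $mm'=f$ and $m'm=f'$. Choose $d'$ with $\mu(d')=m'$, and fix $u\in S_f$ and $u'\in S_{f'}$. For each $s\in S_f$, the two pairs
\[
(Z,Z')=(udu'd's,\ u')\qquad\text{and}\qquad(Z,Z')=(u,\ u'd'sdu')
\]
have the correct types and give the same word $ZdZ'$. Take $s=ucwcu$ with $w\in S_f$. Then $\varphi_l(udu'd's)=\varphi_l(udu'd'u)\varphi_l(w)\varphi_l(u)$. Equating the two values of the left side of \eqref{TwinEq}, we find $k,k'\in H$ such that
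\begin{equation}\label{Relation}
\varphi_l(w)^\eta=k\,\varphi_{l'}(pwq)^{\eta'}\,k'\qquad\text{for all }w\in S_f,
\end{equation}
where $p=u'd'uc$ and $q=cudu'$.

\medskip\noindent\textbf{Case 1: $l\neq l'$.}
Since $H_{l'}$ is normal in $H$, \eqref{Relation} gives $\varphi_l(w)^\eta\varphi_l(w')^{-\eta}\in H_{l'}$ for all $w,w'\in S_f$. If $\eta=1$, take $w=vcw'$; if $\eta=-1$, take $w'=wcv$. We get $\varphi_l(v)\in H_{l'}$ for all $v\in S_f$. Thus $H_l\subseteq H_{l'}$. As these two subgroups commute, $H_l$ is abelian, contradicting \eqref{NonAb}.

\medskip\noindent\textbf{Case 2: $l=l'$.}
Write $\varphi=\varphi_l$. Inverting \eqref{Relation} if necessary, and renaming $k$ and $k'$, we have
\[
\varphi(w)^{-1}=k\,\varphi(pwq)\,k'\qquad\text{for all }w\in S_f.
\]
The word $c'=qcp$ has value $mm'=f$. For $w_1,w_2\in S_f$ we have $p(w_1c'w_2)q=(pw_1q)\,c\,(pw_2q)$. Hence
\[
\varphi(w_1c'w_2)^{-1}=k\,\varphi(pw_1q)\,\varphi(pw_2q)\,k'
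=\varphi(w_1)^{-1}(kk')^{-1}\varphi(w_2)^{-1},
\]
that is,
\[
\varphi(w_1c'w_2)=\varphi(w_2)\,kk'\,\varphi(w_1).
\]
Replace $w_1$ by $vcw_1$, with $v\in S_f$. The left side is multiplied on the left by $\varphi(v)$, while on the right side $\varphi(w_1)$ becomes $\varphi(v)\varphi(w_1)$. So $\varphi(v)$ commutes with $\varphi(w_2)kk'$ for all $v,w_2\in S_f$. Comparing $w_2$ with $v'cw_2$, we see that $\varphi(v)$ commutes with $\varphi(v')$ for all $v'\in S_f$. This again contradicts \eqref{NonAb}.
\end{proof}

\section{Main proof}\label{MainProof}

We first treat abelian groups, for which twin frames are not needed, and deduce Theorem \ref{Field}. We then prove Theorem \ref{Sparse} in general, and finally Theorem \ref{Main}.

\subsection{Abelian case}

\begin{proposition}\label{Abelian}
A definable abelian group is sparse.
\end{proposition}

\begin{proof}
By Propositions \ref{Dichotomy} and \ref{Straighten}, a definable group that is not sparse has a frame. By \eqref{NonAb} it is not abelian.
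\end{proof}

The counting argument in the next proof is the one used for automatic structures in \cite{KNRS}.

\begin{proof}[Proof of Theorem \ref{Field}]
Let $K$ be an infinite definable ring without zero divisors, and let $K_r$ be the set of its elements of length at most $r\geq1$. For $x_1,\dots,x_4\in K_r$ with $x_1\neq x_2$, the equation
\[
yx_1+x_3=yx_2+x_4
\]
has at most one solution $y\in K$. By Theorem \ref{Linear}, this solution has length at most $Cr$, for an integer $C$ independent of $r$.

Since $K$ is infinite, some element of $K$ has a component with a prefix $u$ of length $Cr+1$. Apply Theorem \ref{Linear} to the definable relation ``$y\in K$ and some component of $y$ begins with $u$''. We obtain $y\in K$ with $Cr<|y|\leq C'r$, where $C'$ is independent of $r$.

The map $(x,x')\mapsto yx+x'$ is then injective on $K_r\times K_r$. By Theorem \ref{Linear} once more, it takes values in $K_{C''r}$ for a constant $C''$. So $|K_{C''r}|\geq|K_r|^2$ for all $r$. Starting from an $r$ with $|K_r|\geq2$ and iterating, we see that $K$ is not sparse. This contradicts Proposition \ref{Abelian}.
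\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{Sparse}]
Suppose that $G$ is definable and not sparse. By Propositions \ref{Dichotomy} and \ref{Straighten} it has a frame $\Phi_0$. By Lemma \ref{Twin} there are frames $\Phi_1,\Phi_2,\dots$ of rank at most $2n$ such that $\Phi_{N+1}$ is a twin of $\Phi_N$.

The \emph{descendants} of a coordinate are the coordinate itself, its children, their children, and so on. Call a coordinate $l$ of $\Phi_N$ \emph{simple} if each of $Z_l^+$ and $Z_l^-$ occurs exactly once in the pattern $\bar t$ that relates $\Phi_N$ to $\Phi_{N+1}$.

We claim that some coordinate of some $\Phi_N$ has only simple descendants. Fixing either $\bar Z^-$ or $\bar Z^+$ in \eqref{TwinEq} gives
\[
\Phi_N(\bar Z)\approx\Phi_{N+1}(\bar t^{\,+}_N(\bar Z)),\qquad
\Phi_N(\bar Z)^{-1}\approx\Phi_{N+1}(\bar t^{\,-}_N(\bar Z)),
\]
where every marker occurs in both of the patterns $\bar t^{\,\pm}_N$. Fix all arguments of $\Phi_0$ except the first, and call the resulting function $\chi(Y)$. For a sequence $\tau$ of $N$ signs, composing the corresponding patterns gives a pattern $\bar t^{\,\tau}(Y)$ such that $\Phi_N(\bar t^{\,\tau}(Y))$ is $\approx\chi(Y)$ or $\approx\chi(Y)^{-1}$.

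By condition (3), $\Phi_N(\bar t^{\,\tau}(Y))$ is $\approx$ a $G$-pattern with at least as many occurrences of $Y$ as $\bar t^{\,\tau}$ has. By Lemma \ref{Occurrences}, the number of occurrences of $Y$ in $\bar t^{\,\tau}$ is therefore bounded independently of $N$ and $\tau$. Choose $N$ and $\tau$ for which it is maximal, and choose a coordinate $l$ of $\Phi_N$ such that $Y$ occurs in $t^\tau_l$.

Extending $\tau$ never decreases the number of occurrences. For every descendant of $l$ there is an extension of $\tau$ for which $Y$ occurs in that coordinate. If the descendant were not simple, one further sign would increase the number of occurrences. This proves the claim.

Among the descendants of $l$, choose one whose type is $\leq_{\mathcal J}$-minimal. Say it is a coordinate of $\Phi_{N_0}$. For $N\geq N_0$, let $D_N$ be the set of its descendants among the coordinates of $\Phi_N$. All elements of the sets $D_N$ are simple, and their types are $\mathcal J$-equivalent.

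By Lemma \ref{Separate}, the $2|D_N|$ markers $Z_j^\pm$ with $j\in D_N$ occur in pairwise different components of the pattern relating $\Phi_N$ to $\Phi_{N+1}$. Hence $|D_{N+1}|=2|D_N|$. This is impossible, since $1\leq|D_N|\leq2n$ for all $N>N_0$. So $G$ is sparse.

Now let $\Gamma\leq G$ be generated by a finite symmetric set containing the identity. By Theorem \ref{Linear} and induction on $j$, a product of $2^j$ generators has length $2^{O(j)}$. As $G$ is sparse, there are $2^{O(j)}$ such products. So $\Gamma$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem \cite{Gro}. This last step is as in \cite{OT}.
\end{proof}

\subsection{Finitely generated groups}

To pass from virtually nilpotent to virtually abelian groups we use two results, from \cite{Rom} and \cite{GMO} respectively.

\begin{fact}[Roman'kov]\label{Width}
Let $G$ be a finitely generated virtually nilpotent group and let $m\geq1$. There is $d$ such that every element of the subgroup $G^m$ generated by the $m$-th powers is a product of $d$ such powers.
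\end{fact}

\begin{fact}[Garreta--Miasnikov--Ovchinnikov]\label{Ring}
Let $\Gamma$ be a finitely generated nilpotent group that is not virtually abelian. There are a ring of algebraic integers $\mathcal O$, a set $D$ of tuples from $\Gamma$, and a surjection $\pi:D\to\mathcal O$ with the following property. The set $D$ and the preimages under $\pi$ of the graphs of addition and multiplication are projections of solution sets of finite systems of equations over $\Gamma$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $G$ be finitely generated and definable. By Theorem \ref{Sparse} it is virtually nilpotent. So $\Gamma=G^m$ is nilpotent and of finite index for a suitable $m$. By Fact \ref{Width}, $\Gamma$ is a definable subgroup.

Suppose that $G$ is not virtually abelian. Then neither is $\Gamma$, and we can take $\mathcal O$, $D$ and $\pi$ as in Fact \ref{Ring}. The set $D$ and the two preimages are definable by word equations, and $D$ is sparse because $G$ is. By Theorem \ref{Linear}, there is a constant $C$ such that if two elements of $\mathcal O$ have preimages of length at most $r\geq1$, then their sum and their product have preimages of length at most $Cr$.

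Every integer in $[0,2^{2^{j+1}}]$ has the form $a\cdot2^{2^j}+b$ with $a,b\in[0,2^{2^j}]$. By induction, every integer in $[0,2^{2^j}]$ has a preimage of length $2^{O(j)}$. But $D$ has only $2^{O(j)}$ elements of that length, a contradiction.

Conversely, let $G$ have a normal subgroup $\mathbb Z^d$ of finite index. Choosing coset representatives identifies $G$ with $Q\times\mathbb Z^d$, where $Q$ is a finite group. Multiplication takes the form
\[
(q,v)(q',v')=(qq',\ \Lambda_{q'}v+v'+\kappa_{q,q'})
\]
with integer matrices $\Lambda_{q'}$ and integer vectors $\kappa_{q,q'}$. Fix $a\in A$. Encode the elements of $Q$ by distinct words, and encode an integer $i$ by the pair $(a^{\max(i,0)},a^{\max(-i,0)})$. Linear equations between integers then become word equations with unknowns in $a^*$. So $G$ is definable.
\end{proof}

We leave two questions open. The first is whether every group definable by word equations is finitely generated. The second is whether Theorem \ref{Main} remains true when quotients by definable equivalence relations are allowed; our proof uses throughout that each element has a single representative.

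\end{document}
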